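\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\def\Rc{\mathcal{R}}
\def\Lc{\mathcal{L}}
\def\PP{\mathfrak{P}}
\def\QQ{\mathfrak{Q}}
\def\PS{\mathbf{PS}}
\def\SPS{\mathbf{SPS}}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}
\def\var{\operatorname{\mathsf{var}}}
\def\al{\alpha}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\De{\Delta}

\title{On the varieties generated by finite pseudosemilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auinger and Oliveira proved that the least non-associative variety of pseudosemilattices has neither an irredundant identity basis nor a cover. We extend this to the variety $\bV$ generated by an arbitrary non-associative finite, or just finitely generated, pseudosemilattice: (i) every co-finite subset of a basis of $\bV$ is a basis, so that no basis is irredundant, (ii) each non-trivial interval $[\bV,\bU]$ has the cardinality of the continuum, and (iii) each such interval contains varieties with an infinite irredundant basis and infinitely many covers, which are locally finite if $\bV$ is. We also give a criterion for $\bV$ to be $\cap$-prime. Every finite pseudosemilattice lies in a $\cap$-prime variety with a finite generator, but there is a finite non-associative pseudosemilattice whose variety is not even $\cap$-irreducible.
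\end{abstract}

\maketitle

\section{Introduction}

The idempotents of a locally inverse semigroup carry a binary operation $\wedge$, and the algebras arising in this way are called \emph{pseudosemilattices}. By a theorem of Nambooripad \cite{Na} they form a variety $\PS$, defined by $x\wedge x\approx x$ and by
\begin{gather*}
(x\wedge y)\wedge(x\wedge z)\approx(x\wedge y)\wedge z,\\
((x\wedge y)\wedge(x\wedge z))\wedge(x\wedge w)\approx(x\wedge y)\wedge((x\wedge z)\wedge(x\wedge w))
\end{gather*}
and their left-right duals. In a pseudosemilattice one writes $g\le_\Rc e$ for $e\wedge g=g$ and $g\le_\Lc e$ for $g\wedge e=g$. These quasi-orders induce equivalences $\Rc$ and $\Lc$, and their intersection is a partial order $\le$. We have
\begin{equation}\label{meet}
g\le e\wedge e'\iff g\le_\Rc e\ \text{ and }\ g\le_\Lc e'.
\end{equation}

The associative pseudosemilattices are the normal bands. They form eight varieties, all finitely based. Every other variety of pseudosemilattices contains the variety $\SPS$ of \emph{strict} pseudosemilattices. This variety contains all normal bands and is generated by the four idempotents $E_2$ of the semigroup $A_2$ (see \cite{Hall,Au94} and \cite[Section 1]{AO}). Unless we say otherwise, varieties, covers, bases and consequences are taken within $\PS$.

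Oliveira \cite{OlPhD} proved that no finite non-associative pseudosemilattice is finitely based. Auinger and Oliveira \cite{AO} found a basis of $\SPS$ and showed that $\SPS$ is inherently non-finitely based. They also proved that every co-finite subset of a basis of $\SPS$ is a basis, and that $\SPS$ has no covers and is $\cap$-prime \cite[Theorem 6.5, Proposition 6.6]{AO}. Varieties defined by identities akin to those of their basis were classified in \cite{Ol13}. The property of being inherently non-finitely based passes to larger locally finite varieties. The other properties need not, and their proofs in \cite{AO} depend on the explicit basis of $\SPS$. Note that in other classes a finite algebra may well have an infinite irredundant basis \cite{Ja}.

The first aim of this paper is to settle the questions of irredundant bases and of covers for all finitely generated pseudosemilattices $E$. We show that \emph{$\var E$ has an irredundant basis if and only if it has a cover, and that this happens if and only if $E$ is associative} (Theorem \ref{main}). The result does not extend to all locally finite varieties: for finite non-associative $E$, every non-trivial interval above $\var E$ contains continuum many counterexamples (Theorem \ref{intervals}). The second aim is to find out how far $\cap$-primeness extends. This is done in section \ref{supplements}, which ends with an application to e-varieties.

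All of this rests on one construction, given in section \ref{test} after some preparation in section \ref{matchings}. It turns an elementary identity into a finite algebra that is locally strict and yet detects the failure of that identity. No basis of $\var E$ has to be known.

We use the trees and the elementary pairs of \cite{AO}. Reading words in graphs goes back to Munn and Stephen \cite{St}, and a version for locally inverse semigroups is developed in \cite{Ol19}. Our Theorem \ref{sparse} was suggested by the sparse incomparability lemma for graphs \cite{NR}, and its proof uses the shift graphs of Erd\H os and Hajnal \cite{EH}. The passage from an independent sequence of algebras to a continuum of varieties is standard (see, for example, \cite{GRY}), as is the passage from an irredundant basis to covers.

\section{The binary algebra $\PP(\Ga)$}\label{matchings}

All graphs are simple and bipartite, with a \emph{left} and a \emph{right} side, and homomorphisms preserve sides. In a \emph{labeled} graph each vertex carries a letter.

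We recall the trees $\De(u)$ of \cite{AO}. For a letter $x$, the tree $\De(x)$ is a single vertex labeled $x$, which serves as both left and right root. The tree $\De(u\wedge v)$ is the disjoint union of $\De(u)$ and $\De(v)$ with a new \emph{root edge}. The left end of this edge is the left root of $\De(u)$, its right end is the right root of $\De(v)$, and these two are the new roots. Every finite labeled tree with a chosen edge is of the form $\De(u)$. Since $x\approx x\wedge x$, we may assume that neither side of an identity is a letter. We need the following three facts.

\begin{enumerate}
\item[(A)] \cite[Section 3]{AO} $\PS$ satisfies $u\approx v$ if and only if $\De(u)$ and $\De(v)$ reduce to the same tree by means of two operations: identifying two equally labeled neighbors of a vertex, and deleting a non-root leaf that has the same label as its neighbor.
\item[(B)] \cite{Au93}, \cite[(4.1)]{AO} $\SPS$ satisfies $u\approx v$ if and only if $u$ and $v$ have the same leftmost letter, the same rightmost letter and the same \emph{$2$-content}. The $2$-content of $u$ consists of the pairs $(x,x)$ for the letters $x$ of $u$, and of the pairs (left label, right label) of the edges of $\De(u)$.
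\item[(C)] \cite[Section 3.3]{AO} In a pseudosemilattice, each set $\{g\mid g\le_\Rc e\}$ is a band satisfying $xyz\approx yxz$, and dually.
\end{enumerate}

\subsection{Readings}
For a set $M$ of edges of a graph $\Ga$ let $V(M)$ be the set of their ends. Call $M$ \emph{sparse} if
\begin{equation}\label{fold}
\text{two vertices of $V(M)$ that have a common neighbor are equal.}
\end{equation}
A sparse set $M$ is a matching, and it contains every edge with both ends in $V(M)$. Let $\PP(\Ga)$ be the set of all sparse sets of edges. For $M,M'\in\PP(\Ga)$ let $M\wedge M'$ consist of all edges that join a left vertex of $V(M)$ to a right vertex of $V(M')$. This set is again sparse.

Let $f$ assign members of $\PP(\Ga)$ to letters. An \emph{$f$-reading} of a labeled graph $\al$ is a homomorphism $h:\al\to\Ga$ that sends each vertex with label $z$ into $V(f(z))$. By \eqref{fold}, an $f$-reading of a connected graph is determined by the image of one vertex.

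\begin{Lemma}\label{reading}
If the word $u$ is not a letter, then its value $u(f)$ is the set of images of the root edge under the $f$-readings of $\De(u)$. The algebra $\PP(\Ga)$ is a pseudosemilattice.
\end{Lemma}
\begin{proof}
We claim, for every word $u$, that the left vertices of $V(u(f))$ are the possible images of the left root of $\De(u)$, and dually. For a letter this is the definition of a reading. If it holds for $u$ and $v$, then the first assertion of the lemma holds for $u\wedge v$, and hence so does the claim.

Clearly $M\wedge M=M$. The two operations in (A) do not change the possible images of the root edge: the first by \eqref{fold}, the second because each vertex of $V(M)$ has a neighbor in $V(M)$. So $\PP(\Ga)$ satisfies all identities of $\PS$.
\end{proof}

For a pseudosemilattice $E$ let $\Ga(E)$ be the graph whose left vertices are the $\Rc$-classes and whose right vertices are the $\Lc$-classes. Its edges are the elements of $E$, each joining its two classes.

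\begin{Lemma}
The mapping $e\mapsto(e]=\{g\mid g\le e\}$ embeds $E$ into $\PP(\Ga(E))$.
\end{Lemma}
\begin{proof}
If $g\le_\Rc e$, then (C) gives $g\mathrel\Rc g\wedge e\le e$. Hence the left ends of $(e]$ are the $\Rc$-classes of the elements $g\le_\Rc e$, and dually. If $g,g'\le_\Rc e$ and $g\mathrel\Lc g'$, then $g=g\wedge g'\wedge g=g'\wedge g\wedge g=g'$. This and its dual show that $(e]$ is sparse. The mapping is injective, and it is a homomorphism by \eqref{meet}.
\end{proof}

An abstract pseudosemilattice will always be represented in this way, and we write $V(e)$ for $V((e])$. Note that $g\le e$ implies $V(g)\subseteq V(e)$.

\subsection{Rules}
A finite labeled tree is \emph{polarized} if no letter occurs on both of its sides. A \emph{gap} of such a tree is a pair $(a,z)$ of a vertex and a letter such that $a$ has no neighbor labeled $z$, but some vertex with the same label as $a$ has one.

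A polarized tree $\al$ together with a gap is a \emph{rule} $(\al,a,z)$. It stands for the identity $u\approx v$ in which $\De(u)$ is $\al$, rooted at an edge through $a$, and $\De(v)$ is $\De(u)$ with a new leaf labeled $z$ attached to $a$. By Lemma \ref{reading}, a subalgebra $D$ of $\PP(\Ga)$ satisfies the rule if and only if
\begin{equation}\label{rule}
\begin{gathered}
\text{for each assignment $f$ in $D$ and each $f$-reading $h$ of $\al$,}\\
\text{the vertex $h(a)$ has a neighbor in $V(f(z))$.}
\end{gathered}
\end{equation}
A pair $(f,h)$ for which this fails is a \emph{violation}. A variety \emph{violates} a rule if one of its members does. By (B), all rules hold in $\SPS$. The elementary pairs of \cite{AO} are rules, so \cite[Theorem 4.3]{AO} gives a fourth fact.

\begin{enumerate}
\item[(D)] Every variety containing $\SPS$ is defined by the rules it satisfies.
\end{enumerate}

\subsection{The algebra $A(T)$}
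Let $T$ be a polarized tree in which no vertex has two equally labeled neighbors. Form $T^\circ$ by attaching to each vertex a new leaf with the same label as that vertex. The set $M_z$ of new edges whose ends are labeled $z$ is sparse, and $V(M_z)$ is the set of all vertices labeled $z$. Let $A(T)$ be the subalgebra of $\PP(T^\circ)$ generated by the sets $M_z$. It is finite. For the assignment $z\mapsto M_z$, the readings are the label-preserving homomorphisms into $T^\circ$.

\begin{Lemma}\label{member}
The algebra $A(T)$ violates $(T,a,z)$ for every gap $(a,z)$ of $T$. It belongs to each variety $\bU\supseteq\SPS$ that violates all of these rules.
\end{Lemma}
\begin{proof}
The inclusion $T\to T^\circ$ proves the first assertion. For the second, let $a$ be a vertex of $T^\circ$ with label $w$, and let $z$ be a letter that labels no neighbor of $a$. We claim that there are an assignment $f$ in a member of $\bU$ and an $f$-reading $h$ of $T^\circ$ such that $h(a)$ has no neighbor in $V(f(z))$.

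Suppose that some vertex with the same label and side as $a$ has a neighbor labeled $z$. Then $(a,z)$ is a gap of $T$, and the claim holds because readings of $T$ extend to $T^\circ$. Otherwise we use $E_2$. The graph $\Ga(E_2)$ consists of a path $v_0v_1v_2v_3$ and an isolated edge, the zero. The three edges of the path are pairwise incomparable, and we number the path so that $v_0$ is on the side of $a$. Put $f(w)=v_0v_1$ and $f(z)=v_2v_3$, and give all other letters the value $v_1v_2$. Send each vertex to the appropriate end of the value of its label. No edge of $T^\circ$ is sent to the pair $v_0,v_3$, so this is a reading, and it proves the claim.

It now suffices to show that an identity $u\approx v$ of $\bU$ in the letters of $T$ holds under $z\mapsto M_z$. Suppose that $\De(u)$ can be read with its root edge on an edge $g$ of $T^\circ$, but $\De(v)$ cannot. By (B) the root edge of $\De(v)$ has the labels of $g$. Starting there, read a maximal subtree of $\De(v)$. Some vertex $c$ of this subtree has a neighbor labeled $z$ in $\De(v)$, while the image $a$ of $c$ has no such neighbor.

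Take $(f,h)$ as in the claim. Then $\De(u)$ has an $f$-reading at $h(g)$, and hence so has $\De(v)$. By uniqueness of readings, the latter sends $c$ to $h(a)$. So $h(a)$ has a neighbor in $V(f(z))$, a contradiction.
\end{proof}

Call a pseudosemilattice \emph{$k$-strict} if it satisfies all identities of $\SPS$ in at most $k$ letters. Equivalently, its $k$-generated subalgebras are strict.

\begin{Lemma}\label{local}
Suppose that in each subtree of $T$ involving at most $2k$ letters, no letter is repeated. Then $A(T)$ is $k$-strict.
\end{Lemma}
\begin{proof}
All edges in a given element of $A(T)$ have the same pair of labels. Let $u\approx v$ be an identity of $\SPS$ in at most $k$ letters, let $f$ be an assignment in $A(T)$, and let $h$ be an $f$-reading of $\De(u)$. For each vertex $c$ of $\De(u)$, with label $\xi$ say, add to the image of $h$ the edge of $f(\xi)$ through $h(c)$.

The result is a subtree $H$ of $T^\circ$ involving at most $2k$ letters. By the hypothesis, applied to $H\cap T$, no letter is repeated on one side of $H$. So for each letter $\xi$ of $u$, the tree $H$ contains exactly one edge $g_\xi$ of $f(\xi)$. If $(\xi,\eta)$ is in the $2$-content of $u$, then the left end of $g_\xi$ is adjacent to the right end of $g_\eta$.

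Send each vertex of $\De(v)$ with label $\xi$ to the appropriate end of $g_\xi$. By (B) this is an $f$-reading, and its root edge has the same image as that of $\De(u)$ under $h$. Thus $u(f)\subseteq v(f)$, and equality follows by symmetry.
\end{proof}

\section{A locally strict test algebra for each rule}\label{test}

Call a pseudosemilattice \emph{$N$-capped} if it has a subset $C$ with $|C|\le N$ such that every element lies below a member of $C$. A word with leftmost letter $x$ and rightmost letter $y$ always takes a value below that of $x\wedge y$. Hence an $m$-generated pseudosemilattice is $m^2$-capped.

Throughout this section we fix positive integers $N$ and $k$ and a rule $\si=(\al,a_0,y)$. Let $x$ be the label of $a_0$, let $n$ be the number of vertices of $\al$, and choose an even number $\ell\ge\max(n+3,2k)$.

\subsection{The tree $T$}
We shall glue together many stretched copies of $\al$. They are indexed by the covering pairs of a finite ordered set $\Omega$. A covering pair $J=(i,j)$, where $i<j$, \emph{crosses} a down-set $I$ of $\Omega$ if $i\in I$ and $j\notin I$.

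\begin{Lemma}\label{shift}
There is a finite ordered set $\Omega$ such that:
\begin{enumerate}
\item each coloring of $\Omega$ with $N^{2(n-1)(\ell-1)}$ colors has a monochromatic covering pair;
\item for any distinct covering pairs $J$ and $J'$, some down-set is crossed by $J$ but not by $J'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Order the pairs $(p,q)$ with $1\le p<q\le m$ by putting $(p,q)<(p',q')$ if $q\le p'$. Then $(q,r)$ covers $(p,q)$, so (1) holds for large $m$ by Ramsey's theorem.

For (2) let $J=(i,j)$ and $J'=(i',j')$. If $i'\not\le i$, take the down-set generated by $i$. If $i'\le i$, then $j\not\le j'$, because $j'$ covers $i'$ and $J\ne J'$. In this case take the down-set generated by $i$ and $j'$.
\end{proof}

The vertices and edges of $\al$ will be called \emph{cells}. A \emph{flag} is a pair $F$ consisting of an edge of $\al$ and one of its ends, so there are $2(n-1)$ flags. Of the two cells of a flag, the \emph{near} one is the one met first when coming from $a_0$, and the other is the \emph{far} one. The cell $a_0$ is never far.

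For each covering pair $J$ put $x_J=x$ and $y_J=y$, and for every other letter $z$ of $\al$ let $z_J$ be a new letter. For each flag $F$ take new letters $s_F$ and $t_F$. Take also sequences $\nu(F,J)$, one for each covering pair $J$, and $\lambda(F,i)$, one for each $i\in\Omega$. Each sequence consists of $\ell-1$ new letters, and all the letters just introduced are distinct.

For $J=(i,j)$ we define a tree $\al_J$. Start with disjoint copies $q_J$ of all cells $q$, each a single vertex or a single edge. Keep the sides, and change each label $z$ to $z_J$. If the vertex of a flag $F$ has label $z$, then it has one copy in the near cell of $F$ and one in the far cell. Join the first copy to the second by the path
\begin{equation}\label{connector}
z_J\xrightarrow{\ \nu(F,J)\ }s_F\xrightarrow{\ \lambda(F,i)\ }t_F
\xleftarrow{\ \lambda(F,j)\ }s_F\xleftarrow{\ \nu(F,J)\ }z_J ,
\end{equation}
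called the \emph{connector} $(F,J)$. Each arrow is a \emph{string}: a path of length $\ell$ whose inner vertices are labeled, in the direction of the arrow, by the indicated sequence. That sequence is the \emph{type} of the string. The five displayed vertices are \emph{nodes}.

Let $T$ be the union of all the $\al_J$, with the vertices $(a_0)_J$ identified to a single vertex $r$. The tree $T$ is polarized because $\ell$ is even. No vertex has two equally labeled neighbors, and $(r,y)$ is a gap. Put $\tau=(T,r,y)$.

\begin{Lemma}\label{strict}
The algebra $A(T)$ is $k$-strict.
\end{Lemma}
\begin{proof}
A string involves $\ell+1>2k$ letters, so a subtree with at most $2k$ letters contains no whole string. Therefore it has at most one node, or exactly two nodes forming a cell $q_J$. The strings issuing from such a node or cell have distinct types. So no letter is repeated in the subtree, and Lemma \ref{local} applies.
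\end{proof}

\begin{Lemma}\label{capped}
Every $N$-capped pseudosemilattice that satisfies $\si$ satisfies $\tau$.
\end{Lemma}
\begin{proof}
Let $h$ be an $f$-reading of $T$. For each letter $z$ choose $\bar f(z)\ge f(z)$ in the cap $C$. Color $i\in\Omega$ by the list of the values of $\bar f$ on the sequences $\lambda(F,i)$, where $F$ runs over all flags. Let $J=(i,j)$ be a monochromatic covering pair.

In each connector $(F,J)$, two vertices at the same distance from the middle are sent into one set $V(e)$ with $e\in C$. Applying \eqref{fold} repeatedly, from the middle outwards, we see that the two ends of the connector have the same image. Hence $c\mapsto h(c_J)$ is a reading of $\al$ for the assignment $z\mapsto f(z_J)$. Since $\si$ holds and $y_J=y$, the vertex $h(r)$ has a neighbor in $V(f(y))$.
\end{proof}

\subsection{The gaps of $T$}
Let $\bU$ be a variety that violates $\si$. Then $\bU\not\subseteq\SPS$, and so $\bU\supseteq\SPS$. Fix $D\in\bU$ and a violation $(f_0,h_0)$ of $\si$ in $D$. Our task is to violate $(T,a,z)$ in $D$ for every gap $(a,z)$ of $T$.

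\begin{Lemma}\label{rootgap}
The algebra $D$ violates $\tau$.
\end{Lemma}
\begin{proof}
Send all copies of a vertex $c$ of $\al$ to $h_0(c)$, and give each $z_J$ the value $f_0(z)$. Let $F$ be a flag whose vertex $c$ has label $z$. Fold every connector $(F,J)$ onto the edge of $(f_0(z)]$ through $h_0(c)$, and give its inner letters the value $f_0(z)$. This is a reading in which $r$ goes to $h_0(a_0)$ and $y$ has the value $f_0(y)$.
\end{proof}

The remaining gaps will be handled by two-valued functions. A \emph{cut} is a function $\kappa$ from the nodes to $\{0,1\}$ that is constant on each $q_J$ and satisfies, for each type, one of the following conditions:
\begin{itemize}
\item every string of this type has equal values at its two ends;
\item all strings of this type have the same initial value, and all have the opposite terminal value.
\end{itemize}
If $(a,z)$ is a gap of $T$, then $a$ is a node, since the label of an inner vertex of a string determines the labels of its neighbors. The letter $z$ is either the label of a node, or the first or last letter of a type. In the first case the \emph{rivals} of the gap are the nodes labeled $z$. In the second case they are the nodes having a neighbor labeled $z$, and all of these have the same label as $a$. A cut $\kappa$ \emph{separates} the gap if $\kappa(b)\ne\kappa(a)$ for all rivals $b$.

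\begin{Lemma}\label{cut}
If a gap $(a,z)$ is separated by a cut, then $D$ violates $(T,a,z)$.
\end{Lemma}
\begin{proof}
Let $a_1$ be a vertex of $\al$ that has label $x$ and a neighbor labeled $y$. Then $h_0(a_0)\ne h_0(a_1)$. Put $e=f_0(x)$. The edges of $(e]$ through $h_0(a_0)$ and $h_0(a_1)$ are distinct. Name them $g_0$ and $g_1$ in such a way that $g_0\not\le g_1$.

The vertices $h_0(a_0)$ and $h_0(a_1)$ are joined by a walk of length less than $n$. As $\ell\ge n+3$ is even, the left ends of $g_0$ and $g_1$ are joined by a walk of length exactly $\ell$ whose first edge is $g_0$ and whose last edge is $g_1$. The same holds for the right ends.

Replacing the cut $\kappa$ by $1-\kappa$ if necessary, assume that $\kappa(a)=0$. Define $f$ and $h$ as follows.
\begin{itemize}
\item Send each node $b$ to the appropriate end of $g_{\kappa(b)}$, and give its label the value $e$.
\item For a type satisfying the first condition on cuts, fold each string onto the edge $g_0$ or $g_1$ that contains the images of its ends. Give the letters of the type the value $e$.
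\item For a type satisfying the second condition, send all its strings onto one of the walks above, in the appropriate direction. Give each letter of the type, as its value, an edge through the common image of the vertices with that label.
\end{itemize}
Then $h$ is an $f$-reading of $T$.

Every vertex labeled $z$ is a rival or follows a rival along a string, so it is sent to an end of $g_1$. Hence $h$ remains a reading if we change $f(z)$ to $g_1$. Now $h(a)$ is an end of $g_0$, and its only neighbor in $V(e)$ is the other end of $g_0$. If that vertex belonged to $V(g_1)$, then $g_0\in(g_1]$, because $(g_1]\subseteq(e]$ and $(e]$ is a matching. This contradicts $g_0\not\le g_1$, so we have a violation.
\end{proof}

\begin{Lemma}\label{allgaps}
Every gap of $T$ other than $(r,y)$ is separated by a cut.
\end{Lemma}
\begin{proof}
We use three kinds of cuts. The cut $\kappa_{F,J}$ has the value $1$ on the three inner nodes of the connector $(F,J)$, and $0$ elsewhere.

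Next, let $Q$ be a set of cells with $a_0\notin Q$, and let $I$ be a down-set of $\Omega$. The cut $\kappa_{Q,I}$ has the value $1$ on $q_J$ if $q\in Q$ and $J$ crosses $I$, and the value $0$ on all other $q_J$. If both cells of $F$ are in $Q$, or neither is, it is constant on each connector $(F,J)$. Otherwise its values on the five nodes \eqref{connector} of the connector $(F,(i,j))$ are given by the first two rows of the table below. The cut $\kappa'_{Q,I}$ is defined in the same way, with the third row in place of the first.
\[
\begin{array}{l|ccc}
 & i,j\in I & i\in I,\ j\notin I & i,j\notin I\\ \hline
\text{only the far cell in }Q & 0\,0\,1\,0\,0 & 0\,0\,1\,1\,1 & 0\,0\,0\,0\,0\\
\text{only the near cell in }Q & 0\,0\,0\,0\,0 & 1\,1\,1\,0\,0 & 0\,0\,1\,0\,0\\
\text{only the far cell in }Q\text{, for }\kappa' & 0\,0\,0\,0\,0 & 0\,0\,0\,1\,1 & 0\,1\,0\,1\,0
\end{array}
\]
To see that these are cuts, we list the types whose strings change value.
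\begin{itemize}
\item In the first row they are the $\lambda(F,i)$ with $i\in I$, always from $0$ to $1$.
\item In the second row they are the $\lambda(F,j)$ with $j\notin I$, always from $0$ to $1$.
\item In the third row they are the $\lambda(F,j)$ with $j\notin I$, always from $1$ to $0$, and the $\nu(F,(i,j))$ with $i\notin I$, always from $0$ to $1$.
\end{itemize}
Now let $(a,z)\ne(r,y)$ be a gap.

\smallskip
\emph{Case 1: $a$ is an inner node of a connector $(F,J)$, where $J=(i,j)$.} Then $z$ is a letter of some type. If this type does not occur in the connector, then all rivals lie in other connectors, and $\kappa_{F,J}$ separates the gap.

Otherwise there are just two possibilities. Let $q$ be the far cell of $F$, and let $I$ be a down-set crossed by $J$. If $a$ is the fourth node and $z$ is the first letter of $\lambda(F,i)$, then $\kappa_{\{q\},I}$ is $1$ at $a$ and $0$ at all rivals. If $a$ is the second node and $z$ is the first letter of $\lambda(F,j)$, then $\kappa'_{\{q\},I}$ is $0$ at $a$ and $1$ at all rivals.

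\smallskip
In the remaining cases $a$ and all rivals lie in copies of cells. Either $z\in\{x,y\}$, or $z$ \emph{belongs to} a unique covering pair $J'$. By the latter we mean that $z=w_{J'}$ with $w\notin\{x,y\}$, or that $z$ is the first letter of some $\nu(F,J')$. If $z$ belongs to $J'$, then all rivals lie in $\al_{J'}$.

\smallskip
\emph{Case 2: $a$ lies in $q_J$, where $q\ne a_0$.} If $z$ belongs to some $J'\ne J$, choose by Lemma \ref{shift} a down-set $I$ crossed by $J$ but not by $J'$. Then $\kappa_{\{q\},I}$ is $1$ at $a$ and $0$ at all rivals.

Suppose now that $z$ belongs to $J$ or that $z\in\{x,y\}$. There is no rival in $q_J$: it would be a neighbor of $a$ labeled $z$, or it would be $a$ itself, and both are impossible for a gap. Nor is there a rival in any other copy of $q$. This is clear if $z$ belongs to $J$, and the letters $x$ and $y$ occur in the same positions in all copies of $q$. So $\kappa_{\{q\},I}$ separates the gap for any $I$ crossed by $J$.

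\smallskip
\emph{Case 3: $a=r$.} Here $z\notin\{x,y\}$, so $z$ belongs to some $J$, and $r$ is not a rival. Let $Q$ consist of all cells except $a_0$, and let $I$ be crossed by $J$. Then $\kappa_{Q,I}$ is $0$ at $r$ and $1$ at all rivals.
\end{proof}

By Lemmas \ref{rootgap}--\ref{allgaps} and Lemma \ref{member}, the algebra $A(T)$ belongs to $\bU$ and violates $\tau$. The tree $T$ does not depend on $\bU$. Together with Lemmas \ref{strict} and \ref{capped}, this proves the central result of the paper.

\begin{Thm}\label{testalgebra}
For each rule $\si$ and all $N,k\ge1$ there are a rule $\tau$ and a finite pseudosemilattice $A$ such that:
\begin{enumerate}
\item $A$ is $k$-strict;
\item $A$ belongs to every variety that violates $\si$;
\item $\tau$ fails in $A$, but holds in every $N$-capped pseudosemilattice that satisfies $\si$.
\end{enumerate}
\end{Thm}

\section{Irredundant bases and covers}\label{bases}

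In this section and the next, $\bV$ denotes a variety generated by a non-associative, finitely generated pseudosemilattice. Thus $\bV\supseteq\SPS$, and a $k$-strict algebra satisfies all identities of $\bV$ in at most $k$ letters.

\begin{Thm}\label{sparse}
Every variety $\bU\not\subseteq\bV$ contains, for each $k$, a finite $k$-strict algebra that is not in $\bV$.
\end{Thm}
\begin{proof}
By (D), $\bU$ violates a rule $\si$ of $\bV$. Apply Theorem \ref{testalgebra} with an $N$ for which the generator of $\bV$ is $N$-capped.
\end{proof}

\begin{Cor}\label{cofinite}
If $\Sigma$ is a basis of $\bV$, then for each $k$ the identities of $\Sigma$ in more than $k$ letters also form a basis of $\bV$. In particular, every co-finite subset of $\Sigma$ is a basis.
\end{Cor}
\begin{proof}
Otherwise these identities define a variety $\bU\supsetneq\bV$. A $k$-strict member of $\bU$ satisfies all of $\Sigma$ and so lies in $\bV$, contrary to Theorem \ref{sparse}.
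\end{proof}

To exclude the empty basis we need a small observation.

\begin{Lemma}\label{proper}
$\bV\ne\PS$.
\end{Lemma}
\begin{proof}
Let the generator of $\bV$ be $N$-capped. For $1\le i<j\le N+1$ take a path labeled $x,w_{ij},p_i,t,p_j,w_{ij},x,y$, and identify the first vertices of all these paths to a vertex $r$. Call the resulting tree $T$. For any assignment in the generator, two of the letters $p_i$ have values below a common element. By \eqref{fold}, a reading identifies the two vertices labeled $x$ on the corresponding path. So $(T,r,y)$ holds in $\bV$. It fails in $A(T)$ by Lemma \ref{member}.
\end{proof}

We can now prove the theorem announced in the introduction.

\begin{Thm}\label{main}
For a finitely generated pseudosemilattice $E$, and in particular for a finite one, the following are equivalent:
\begin{enumerate}
\item $E$ is associative;
\item $\var E$ has a finite basis;
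\item $\var E$ has an irredundant basis;
\item $\var E$ has a cover in the lattice of varieties of pseudosemilattices.
\end{enumerate}
\end{Thm}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. The normal band varieties and $\SPS$ form a finite ideal of the lattice, with top $\SPS$, so (1) implies (4).

Let $E$ be non-associative and put $\bV=\var E$. Every basis of $\bV$ is non-empty by Lemma \ref{proper}, and each of its members is redundant by Corollary \ref{cofinite}. So (3) fails. Given $\bU\supsetneq\bV$, choose an identity of $\bV$, in $k$ letters say, that fails in $\bU$. The algebra $A$ provided by Theorem \ref{sparse} satisfies it. Hence $\bV\subsetneq\bV\vee\var A\subsetneq\bU$, and (4) fails.
\end{proof}

Conditions (2) and (3) may equally well be read within the class of all binary algebras. Indeed, a basis of $\bV$ in that sense is infinite, and a finite part of it implies the axioms of $\PS$. Every identity outside that part is redundant by Corollary \ref{cofinite}.

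The absence of covers can be strengthened considerably. The next result also shows that Theorem \ref{main} does not extend to all locally finite varieties.

\begin{Thm}\label{intervals}
Let $\bU$ be any variety properly containing $\bV$.
\begin{enumerate}
\item The power set of $\mathbb N$, ordered by inclusion, embeds into $[\bV,\bU]$.
\item The interval $[\bV,\bU]$ contains $2^{\aleph_0}$ varieties that have an infinite irredundant basis and infinitely many covers. If $\bV$ is locally finite, they can be chosen locally finite.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\si$ be a rule of $\bV$ violated by $\bU$. We apply Theorem \ref{testalgebra} to $\si$ repeatedly, obtaining rules $\tau_n$ and finite algebras $A_n\in\bU$. At step $n$, choose $k\ge n$ at least as large as the number of letters in each of $\si,\tau_1,\dots,\tau_{n-1}$. Choose $N$ so that the generator of $\bV$ and $A_1,\dots,A_{n-1}$ are $N$-capped.

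Every $A_m$ satisfies $\si$, because rules hold in $\SPS$. So $\tau_n$ holds in $\bV$ and in $A_m$ for $m<n$, by the choice of $N$. It holds in $A_m$ for $m>n$, by the choice of $k$ at step $m$. Thus
\begin{equation}\label{independent}
A_m\text{ satisfies }\tau_n\iff m\ne n .
\end{equation}
It follows that $I\mapsto\bV\vee\bigvee_{n\in I}\var A_n$ is an order embedding, which proves (1).

Let $\bW$ be the image of $\mathbb N$. Its identities in $k$ letters are those of $\bV\vee\var(A_1\times\dots\times A_k)$, so $\bW$ is locally finite if $\bV$ is. For an infinite set $I\subseteq\mathbb N$ let $\bW_I$ be the subvariety of $\bW$ defined by the $\tau_n$ with $n\in I$. These varieties lie in $[\bV,\bU]$ and are distinct by \eqref{independent}.

Any two identities $u\approx v$ and $u'\approx v'$ of $\SPS$, written in disjoint sets of letters, are together equivalent to $u\wedge u'\approx v\wedge v'$. To recover the first, substitute the common rightmost letter of $u$ and $v$ for all letters of the second, and argue dually for the second. Enumerate the identities of $\bW$ as $\rho_n$ with $n\in I$, and merge $\rho_n$ with $\tau_n$ into one identity $\pi_n$. The $\pi_n$ form a basis of $\bW_I$. It is irredundant, since $A_n$ violates $\pi_n$ and no other $\pi_m$.

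Finally, by compactness and Zorn's lemma, there is a variety that is minimal among those which contain $\bW_I$, satisfy all $\pi_m$ with $m\ne n$, and violate $\pi_n$. It covers $\bW_I$, and different $n\in I$ give different covers.
\end{proof}

\section{Supplements and applications}\label{supplements}

A variety $\bV$ is \emph{$\cap$-irreducible} if it is not the intersection of two strictly larger varieties. It is \emph{$\cap$-prime} if $\bU_1\cap\bU_2\subseteq\bV$ implies $\bU_1\subseteq\bV$ or $\bU_2\subseteq\bV$. The basis of $\SPS$ found in \cite{AO} is a sequence of rules, each a consequence of the next. The existence of such a basis turns out to be exactly what is needed.

\begin{Thm}\label{prime}
For $\bV$ as in section \ref{bases}, the following are equivalent:
\begin{enumerate}
\item $\bV$ is $\cap$-prime;
\item $\bV$ is $\cap$-irreducible;
\item any two rules of $\bV$ are consequences of a single rule of $\bV$;
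\item $\bV$ has a basis of rules $\si_1,\si_2,\dots$ in which each is a consequence of the next.
\end{enumerate}
\end{Thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) holds in every lattice, and (3)$\Leftrightarrow$(4) follows from (D), countability and compactness. Fix $N$ such that the generator of $\bV$ is $N$-capped.

Assume (2), and let $\si_1,\si_2$ be rules of $\bV$. Let $A_1,A_2\notin\bV$ be the algebras that Theorem \ref{testalgebra} provides for them. The intersection of the two varieties $\bV\vee\var A_i$ is larger than $\bV$, so it violates a rule $\si$ of $\bV$. Then both $A_1$ and $A_2$ violate $\si$. A variety violating $\si_i$ contains $A_i$ and therefore violates $\si$. This proves (3).

Assume (3), and let $\bU_1,\bU_2\not\subseteq\bV$. Each of them violates a rule of $\bV$, so by (3) they violate a common one. Theorem \ref{testalgebra} gives an algebra in $\bU_1\cap\bU_2$ that is not in $\bV$. This proves (1).
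\end{proof}

We do not know an algorithm that tests these conditions for a finite generator. We shall show, however, that they hold for a cofinal family of finite generators and that they can fail.

Call $(\al,a,y)$ a \emph{leaf rule} if every vertex labeled $y$ is a leaf whose neighbor has the same label as $a$.

\begin{Lemma}\label{leaf}
If $\bV$ is defined by leaf rules, then it is $\cap$-prime.
\end{Lemma}
\begin{proof}
Let $\si_i=(\al_i,a_i,y_i)$, for $i=1,2$, be rules of $\bV$ in disjoint sets of letters, and let $\si_2$ be a leaf rule. We construct a rule $\si$ of $\bV$ that implies both. This gives condition (3) of Theorem \ref{prime}, because each rule of $\bV$ follows from finitely many of its leaf rules.

Let $x_i$ be the label of $a_i$. Delete from $\al_2$ the leaves labeled $y_2$, and let $B$ be the set of their neighbors. Attach to each vertex of $B\cup\{a_2\}$ a path that ends in a vertex labeled $x_1$ on the side of $a_1$. This path has length $1$, or else length $2$ with a fixed new letter in the middle. For each $b\in B$, identify the end of its path with the vertex $a_1$ of a separate copy of $\al_1$. Let $\al$ be the resulting tree, let $a$ be the end of the path at $a_2$, and put $\si=(\al,a,y_1)$.

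We check that $\si$ holds in $\bV$. Let $h$ be an $f$-reading of $\al$ in a member of $\bV$. Let $\beta$ be the tree consisting of a vertex $b\in B$, its path and its copy of $\al_1$, and let $d$ be the value of a word representing $\beta$ with a root at $b$. By Lemma \ref{reading}, the vertices of $V(d)$ on the side of $b$ are those at which $\beta$ can be read. They include $h(B)$ and lie in $V(f(x_2))$. Applying $\si_2$ with $y_2\mapsto d$ shows that $h(a_2)$ has a neighbor in $V(d)$, so $h(a_2)\in V(d)$ by \eqref{fold}. Thus $\beta$ can be read at $h(a_2)$. By uniqueness of readings, $\al_1$ can be read with $a_1$ sent to $h(a)$, and $\si_1$ gives the conclusion of $\si$.

Let $(f,h)$ be a violation of $\si_1$. Read each copy of $\al_1$ by $h$. Fold the rest of $\al$ onto the edge of $(f(x_1)]$ through $h(a_1)$, giving its letters the value $f(x_1)$. This violates $\si$.

Let $(f,h)$ be a violation of $\si_2$, and put $e=f(x_2)$. For each $b\in B\cup\{a_2\}$, fold everything that was attached to $b$ onto the edge $g_b$ of $(e]$ through $h(b)$. Put $e'=(e\wedge f(y_2))\wedge e$ if $a_2$ is a left vertex, and define $e'$ dually otherwise. Then $e'\le e$, and $g_b\le e'$ holds for $b\in B$ but not for $b=a_2$. Giving $y_1$ the value $e'$ and all other attached letters the value $e$, we obtain a violation of $\si$.
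\end{proof}

A \emph{fibred graph} is a finite graph $\Ga$ whose sides are partitioned into \emph{fibres}, subject to two conditions: no two vertices of a fibre have a common neighbor, and each fibre is perfectly matched with some fibre. The sets of edges that run between a single pair of fibres form a subalgebra $\QQ(\Ga)$ of $\PP(\Ga)$. Each subset of a fibre is the set of ends, on that side, of a member of $\QQ(\Ga)$. So \eqref{rule} takes the following form.

\begin{enumerate}
\item[(E)] $\QQ(\Ga)$ violates $(\al,a,z)$ if and only if there is a homomorphism $h:\al\to\Ga$ that sends equally labeled vertices into the same fibre and for which $h(a)$ is adjacent to the image of no vertex labeled $z$.
\end{enumerate}

\begin{Thm}\label{cofinal}
Every finite pseudosemilattice $E$ belongs to a $\cap$-prime variety generated by a finite non-associative pseudosemilattice. In particular, there are infinitely many such varieties.
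\end{Thm}
\begin{proof}
If $E$ is strict, take $\SPS$, which is $\cap$-prime by \cite[Proposition 6.6]{AO}. Otherwise define a graph $\Ga$ whose vertices are the triples $(v,d,S)$ with $d\in E$, $v\in V(d)$ and $S\subseteq E$. Join $(v,d,S)$ to $(v',d',S')$ if $v$ and $v'$ are the ends of an edge $g$ of $\Ga(E)$ and, in addition, $S\ne S'$ or $g\in S$. A fibre is obtained by fixing $d$, $S$ and the side of $v$. This makes $\Ga$ a fibred graph.

Let $(f,h)$ violate a rule in $E$, and choose subsets $S_1\ne S_2$ of $E$. Send a vertex $c$ with label $z$ to $(h(c),f(z),S_1)$ if it is a left vertex, and to $(h(c),f(z),S_2)$ if it is a right vertex. By (E), the rule fails in $\QQ(\Ga)$. Since $E$ is not strict, it does violate a rule. So $\QQ(\Ga)$ is non-associative, and $E\in\var\QQ(\Ga)$ by (D).

Now let $\si=(\al,a,y)$ hold in $\QQ(\Ga)$, and let $x$ be the label of $a$. Let $B$ be the set of vertices labeled $x$ that have a neighbor labeled $y$. Attach to each of them a leaf with a new label $y'$. This gives a leaf rule $\si'$ with gap $(a,y')$, and $\si'$ implies $\si$.

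Suppose that $h$ violates $\si'$ in the sense of (E). Then $h(a)\notin h(B)$, so the first coordinate of $h(a)$ differs from those of the vertices in $h(B)$. Let $S$ consist of the images in $\Ga(E)$ of the edges of $\al$ with labels $x$ and $y$. No edge of $S$ passes through the first coordinate of $h(a)$. Choose $S_1,S_2$ so that $S,S_1,S_2$ are distinct. Change the third coordinate of $h$ to $S$ on the vertices labeled $x$ or $y$, to $S_1$ on the other left vertices, and to $S_2$ on the other right vertices. The result violates $\si$, a contradiction.

Thus $\var\QQ(\Ga)$ is defined by leaf rules, and Lemma \ref{leaf} applies. For the last assertion, note that each of these varieties omits some finite pseudosemilattice, by Lemma \ref{proper} and Theorem \ref{sparse}.
\end{proof}

\begin{Thm}\label{notprime}
There is a finite non-associative pseudosemilattice whose variety is not $\cap$-irreducible.
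\end{Thm}
\begin{proof}
Let $\al$ be the path that starts at a left vertex and is labeled
\[
\underset{a_0}{x}\ p\ q\ \underset{b_0}{y}\ s\ t\ w\ \underset{b_1}{y}\ s\ t\ w\ \underset{b_2}{y}\ q\ p\ \underset{a_1}{x}\ \underset{b_3}{y},
\]
where the names of six vertices are written below their labels. Put $\si=(\al,a_0,y)$. Form a fibred graph $\Ga$ by identifying $b_3$ with $b_1$, taking the sets of equally labeled vertices as fibres, and attaching to each fibre a new fibre of leaves. For $i\in\{0,2\}$ let $\Ga_i$ be $\Ga$ with the additional edge $a_0b_i$. Let a star denote the interchange of left and right, and put
\[
\bV=\var\bigl(\QQ(\Ga_0)\times\QQ(\Ga_2)\times\QQ(\Ga_0^*)\times\QQ(\Ga_2^*)\bigr).
\]
The algebra $\QQ(\Ga_0)$ violates $(\al,b_2,x)$, so it is non-associative.

In each of these four graphs the fibres have at most three vertices. Moreover, if a fibre of size three is joined by an edge to another fibre, then every vertex of the latter has a neighbor in the former. We claim that this property implies $\si$. Let $h$ be a homomorphism from $\al$ that sends equally labeled vertices into the same fibre.

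If $h(b_0),h(b_1),h(b_2)$ are distinct, then they form a fibre. It contains the neighbor $h(b_3)$ of $h(a_1)$, so $h(a_0)$ has a neighbor in it. Suppose that they are not distinct. By \eqref{fold}, $h(b_0)=h(b_1)$ if and only if $h(b_1)=h(b_2)$. So $h(b_0)=h(b_2)$ in any case. Then $h(a_0)=h(a_1)$, and this vertex is adjacent to $h(b_3)$. This proves the claim. By symmetry, $\bV$ satisfies both $\si$ and $\si^*$.

The natural mapping $\al\to\Ga$ shows that $\QQ(\Ga)$ violates $\si$. Likewise $\QQ(\Ga^*)$ violates $\si^*$. So neither algebra is in $\bV$.

On the other hand, $\QQ(\Ga)$ satisfies each rule $(\beta,b,z)$ of $\bV$ in which $b$ is a right vertex. Indeed, a violation $h$ in $\Ga$ would remain a violation in $\Ga_i$ for an $i\in\{0,2\}$ with $h(b)\ne b_i$. Dually, $\QQ(\Ga^*)$ satisfies each rule of $\bV$ whose gap is at a left vertex. It follows from (D) that
\[
\bV=(\bV\vee\var\QQ(\Ga))\cap(\bV\vee\var\QQ(\Ga^*)).\qedhere
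\]
\end{proof}

We close with e-varieties. Taking pseudosemilattices of idempotents defines a complete homomorphism $\varphi$ from the lattice of e-varieties of locally inverse semigroups onto the lattice of varieties of pseudosemilattices \cite{Au94}. So for each variety $\bU$ there is a largest e-variety $\bU^+$ with image $\bU$, and it contains every e-variety whose image lies in $\bU$. The case $\bV=\SPS$ of the following result is contained in \cite[Corollary 6.7]{AO}.

\begin{Cor}
If $\bV$ is generated by a non-associative, finitely generated pseudosemilattice, then $\bV^+$ has no cover in the lattice of e-varieties of locally inverse semigroups.
\end{Cor}
\begin{proof}
Let $\bW\supsetneq\bV^+$ be an e-variety, so that $\bW\varphi\supsetneq\bV$. By Theorem \ref{main} there is a variety $\bU$ strictly between $\bV$ and $\bW\varphi$. The e-variety $\bW\cap\bU^+$ has image $\bU$, and so it lies strictly between $\bV^+$ and $\bW$.
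\end{proof}

\end{document}
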